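\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Dc{{\mathcal D}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Rc{{\mathcal R}}
\newcommand\mm{{\mathfrak m}}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\init{in}

\begin{document}

\title{Entropy rigidity for presentations of one-ended groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a torsion-free, one-ended group with $n\ge3$ generators and one relator, we prove a sharp lower bound, depending only on $n$, for its volume entropy. Equality holds exactly when the generators are the side pairings of a fundamental $2n$-gon of a closed surface. The same rigidity holds among presentations of one-ended locally indicable groups of any fixed deficiency $d\ge3$, and for the isoperimetric constant when $d\ge2$. The proofs use supports of subspaces of group rings to bound the number of cycles in the Cayley graph.
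\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

Let $S$ be a finite generating set of a group $G$, and let $B_j$ be the ball of radius $j$ in the word metric. The \emph{growth rate} is $\omega(G,S)=\lim_j|B_j|^{1/j}$, and its logarithm is the \emph{volume entropy}. For surface groups this is the entropy of a circle map. Los~\cite{Los} attached a boundary map in the style of Bowen and Series~\cite{BS} to every geometric presentation and proved that its topological entropy is $\log\omega$. Abrams, Katok, and Ugarcovici~\cite{AKU} proved that all generalized Bowen--Series maps of a fundamental $(8g-4)$-gon have the same topological entropy, whatever the hyperbolic structure and the position of the discontinuities. Their value is again the volume entropy of the side pairings. The entropy of these maps is thus an invariant of a presentation, and one may ask what it says about the group.

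In Riemannian geometry such questions are answered by the rigidity theorems of Katok~\cite{Ka} and Besson, Courtois, and Gallot~\cite{BCG}: at fixed volume the entropy has a sharp lower bound, and equality identifies the metric. For a presentation $\langle S\mid R\rangle$, a natural substitute for volume is the \emph{deficiency} $d=|S|-|R|$. By Romanovskii's theorem~\cite{Ro}, some $d$ of the generators are a basis of a free subgroup, so $\omega\ge2d-1$; see also~\cite{GH,Wi}. Lyons, Pichot, and Vassout~\cite{LPV} obtained bounds of this kind, for growth and for isoperimetry, from the first $\ell^2$-Betti number $\beta_1(G)\ge d-1$. These bounds are attained by free groups, while surface groups exceed them by almost~$2$. Generating sets of a fixed surface group are compared in~\cite{Los,AJLM} and in recent work of Fujiwara, Kim, and Tanaka~\cite{FKT}.

In this paper the group is allowed to vary. We find the sharp bounds for one-ended groups in a large class, and we show that a group attaining them is a surface group.

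A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Examples include all torsion-free one-relator groups~\cite{Br,Ho} and all residually torsion-free nilpotent groups. Throughout the paper, generating sets are finite and \emph{the $2|S|$ elements $s^{\pm1}$, $s\in S$, are distinct in $G$}. For the one-relator presentations below this is automatic. The Cayley graph $X$ has an edge labeled $s$ from $g$ to $gs$, and its \emph{isoperimetric constant} is
\[ \iota(G,S)=\inf_A \frac{\#\{\text{edges with exactly one endpoint in }A\}}{|A|}, \]
where $A$ ranges over finite nonempty subsets of $G$. Neither $\omega$ nor $\iota$ increases when $S$ is replaced by a subset and $G$ by the subgroup that this subset generates.

We call a presentation \emph{polygonal} if it has one relator and, once the relator is cyclically reduced, the presentation complex is a closed surface. If the deficiency is $d\ge2$, then $X$ is the $1$-skeleton of the tiling of the hyperbolic plane by $(2d+2)$-gons with $2d+2$ tiles at each vertex. A $4g$-gon for an orientable surface of genus $g$ has $d=2g-1$. For polygonal presentations,
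\begin{equation}\label{polygon values}
\omega=\lambda_d \qquad\text{and}\qquad \iota=2\sqrt{d^2-1},
\end{equation}
where $\lambda_d$ is the largest real root of $x^{d+1}-2d(x^d+\dots+x)+1$. See~\cite{CW,AJLM} for the first formula and~\cite{HJL,HS} for the second. We also let $\mu_d$ be the largest real solution of
\begin{equation}\label{mu}
(2d+1-x)(x^d+2x^{d-1}+\dots+2x+2)=2d+2 .
\end{equation}
Then $2d<\lambda_d<\mu_d<2d+1$ (Lemma~\ref{lem roots}).

\begin{thm}[Main Theorem]\label{thm main}
Let $\langle S\mid R\rangle$ be a finite presentation of deficiency $d\ge2$ of a one-ended locally indicable group $G$. Then
\begin{enumerate}[\quad(a)]
\item $\omega(G,S)\ge\lambda_d$, provided that $|R|=1$ or $d\ge3$;
\item $\iota(G,S)\ge2\sqrt{d^2-1}$.
\end{enumerate}
In each statement equality holds if and only if the presentation is polygonal. For all other presentations the bounds improve to $\mu_d$ and $2d-1/d$, respectively.
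\end{thm}

Thus, among all torsion-free one-ended one-relator groups on a given number $n\ge3$ of generators, the closed surface groups are recognized by their entropy alone. Our second result makes no assumption on relators.

\begin{thm}\label{thm all}
Let $G$ be a finitely generated one-ended locally indicable group with $d:=\beta_1(G)+1\ge2$. Every generating set $S$ has at least $d+1$ elements and satisfies
\[ \omega(G,S)\ge 2d+1-\frac{2d+2}{(2d-1)^{\lfloor d/2\rfloor}},\qquad \iota(G,S)\ge2d-\frac2d . \]
If $|S|\ge d+2$, then $\iota(G,S)\ge2d$, and $\omega(G,S)\ge2d+1$ when $d\ge3$.
\end{thm}

In particular, for a torsion-free one-ended one-relator group on $n$ generators, the infimum of $\omega$ over all generating sets differs from $2n-1$ by an amount exponentially small in $n$. We also obtain the exact value, for surface groups, of the uniform isoperimetric constant studied in~\cite{LPV}.

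\begin{cor}\label{cor surface}
If $\Gamma$ is the fundamental group of a closed surface of Euler characteristic $\chi<0$, then $\inf_S\iota(\Gamma,S)=2\sqrt{\chi(\chi-2)}$. For the orientable surface of genus $g$ this is $4\sqrt{g(g-1)}$.
\end{cor}

\begin{remark*}
Two cases are not settled here. One is Theorem~\ref{thm main}(a) for $d=2$ and several relators. The other concerns generating sets with exactly $\beta_1(G)+2$ elements that do not come from a one-relator presentation; for these we prove only the bounds of Theorem~\ref{thm all}.
\end{remark*}

The paper is organized as follows. In Section~\ref{sec generators} we regard generators as vectors over a division ring. In Section~\ref{sec cycles} we prove the key estimate (Theorem~\ref{thm sparse}): for a non-polygonal one-relator presentation on $n$ generators, a finite subgraph of $X$ needs at least $2n-1$ edges per independent cycle. In Section~\ref{sec growth} we convert estimates of this type into bounds for $\omega$ and $\iota$. Theorem~\ref{thm all} is proved in Section~\ref{sec all}, and Theorem~\ref{thm main} and Corollary~\ref{cor surface} in Section~\ref{sec end}. A theorem on group rings used in Section~\ref{sec cycles} is proved in Appendix~\ref{sec appendix}.

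\section{Linear properties of generators}\label{sec generators}

From now on $G$ is a nontrivial finitely generated locally indicable group. The ring $\C G$ has no zero divisors~\cite{Hi}. For $H\le G$, let $\Dc(H)$ be the division closure of $\C H$ in the algebra of operators affiliated with the von Neumann algebra of $H$, and put $\Dc=\Dc(G)$. We have $\Dc(H)\subset\Dc$, and representatives of distinct cosets $Hg$ are left linearly independent over $\Dc(H)$. We use the following results of Jaikin-Zapirain and L\'opez-\'Alvarez.

\begin{thm}[\cite{JL}]\label{thm JL}
Let $H$ be locally indicable.
\begin{enumerate}[\quad(a)]
\item $\Dc(H)$ is a division ring, and $\beta_1(H)=\dim_{\Dc(H)}H_1(H;\Dc(H))$.
\item If vectors in a free left $\C H$-module become linearly independent over $\C$ when every element of $H$ is replaced by $1$, then they are linearly independent over $\Dc(H)$.
\end{enumerate}
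\end{thm}

In~(b), independence over $\C H$ is an earlier theorem of Howie and Schneebeli~\cite{HSch}.

Let $I$ be the augmentation ideal of $\C G$, and consider the left vector space
\[ \Mc=\Dc\otimes_{\C G}I,\qquad \dim_\Dc\Mc=\beta_1(G)+1 . \]
For $g\in G$ put $[g]=1\otimes(g-1)$, so that $[gh]=[g]+g[h]$. There is a linear map $\Mc\to\Dc$ with $[g]\mapsto g-1$; hence $[g]\ne0$ for $g\ne1$. For $K\le G$, let $\Mc_K$ be the span of $\{[k]:k\in K\}$, and put $\rk K=\dim\Mc_K$. Any generating set of $K$ spans $\Mc_K$. Subgroups $K_i$ are \emph{independent} if the sum of the spaces $\Mc_{K_i}$ is direct. Elements are \emph{independent} if their classes in $\Mc$ are, and two nontrivial elements that are not independent are \emph{parallel}. This way of measuring subgroups comes from~\cite{PT,AJ}.

For a word $w$ in $S$, let $\nabla w\in(\C G)^S$ be the vector of its Fox derivatives. Thus $\nabla s$ is the coordinate vector of $s$, and $\nabla(uv)=\nabla u+u\nabla v$. The map $\Dc^S\to\Mc$ that sends $\nabla s$ to $[s]$ sends $\nabla w$ to $[w]$. If $G=\langle S\mid R\rangle$, it induces an isomorphism
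\begin{equation}\label{M presented}
\Mc\cong\Dc^S\big/\operatorname{span}\{\nabla r:r\in R\}.
\end{equation}

\begin{prop}\label{prop free}
Independent subgroups $K_1,\dots,K_m$ generate their free product. If a finite set $A\subset G$ meets $N_i$ left cosets of $K_i$, then
\begin{equation}\label{forest}
N_1+\dots+N_m\ge(m-1)|A| .
\end{equation}
\end{prop}

\begin{proof}
Form the bipartite graph that joins each $g\in G$ to the cosets $gK_1,\dots,gK_m$. It suffices to show that this graph is a forest, since~\eqref{forest} then follows by counting the edges at $A$.

A simple cycle gives distinct elements $g_1,\dots,g_l$, indexed mod $l$, with $g_{j-1}^{-1}g_j\in K_{i_j}$ and $i_j\ne i_{j+1}$. The vectors $[g_j]-[g_{j-1}]=g_{j-1}[g_{j-1}^{-1}g_j]\in\Mc_{K_{i_j}}$ add up to zero. By independence, so do those with $i_j=i_1$. Mapping to $\Dc$, we get $\sum_{i_j=i_1}(g_j-g_{j-1})=0$ in $\C G$. This is impossible, because the group elements in this sum are distinct.
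\end{proof}

\begin{prop}\label{prop dense}
If $K\le H\le G$, the group $H$ is finitely generated, and $K$ spans $H_1(H;\Q)$, then $\Mc_K=\Mc_H$.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_m$ generate $H$. For each $i$ there is a word $w_i$ in these generators that represents an element of $K$ and is the product of a positive power of $x_i$ and some commutators. The matrix of exponent sums of the $w_i$ is nonsingular. By Theorem~\ref{thm JL}(b), their gradients with respect to $x_1,\dots,x_m$ form a basis of $\Dc^m$. The surjection $\Dc^m\to\Mc_H$ maps this basis into $\Mc_K$.
\end{proof}

\section{Cycles in one-relator groups}\label{sec cycles}

The support of a subspace $V\subset\C G$ is the union of the supports of its elements. For $0\ne\ell\in\C G$, put
\[ K(\ell)=\langle\, uv^{-1}:u,v\in\supp\ell\,\rangle . \]
We always have $|\supp V\ell|\ge\dim V$. For $\ell=g-1$ and $V=\operatorname{span}(1,g,\dots,g^m)$ the two sides differ by just $1$. The next theorem says that such behavior is confined to rank one.

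\begin{thm}\label{thm doubling}
If $\rk K(\ell)\ge2$, then $|\supp V\ell|\ge2\dim V$ for every finite-dimensional subspace $V\subset\C G$.
\end{thm}

We postpone the proof to Appendix~\ref{sec appendix}.

In the rest of this section $G=\langle S\mid r\rangle$ is torsion-free and one-ended, $n=|S|\ge3$, and $r$ is cyclically reduced. Since $G$ has one end,
\begin{equation}\label{filling}
\text{no conjugate of $r$ lies in a proper free factor of the free group $F(S)$.}
\end{equation}
In particular, each generator occurs in $r$ at least twice, as a word in which a generator occurs once is primitive.

Write $\nabla r=(\ell_s)_{s\in S}$ and $K_s=K(\ell_s)$. By Weinbaum's theorem~\cite{We}, no nonempty proper subword of $r$ is trivial in $G$, so the loop in $X$ that spells $r$ from the vertex $1$ is embedded. Therefore $\supp\ell_s$ is the set of initial vertices of the edges labeled $s$ on this loop, and $|\supp\ell_s|\ge2$ is the number of occurrences of $s^{\pm1}$ in $r$. By~\eqref{M presented}, every proper subset of $S$ is independent, and so is a basis of a free subgroup.

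\begin{lem}\label{lem independent}
Let $T$ be a nonempty proper subset of $S$ such that $\rk K_t=1$ for all $t\in T$. Then the subgroups $K_t$, $t\in T$, are independent.
\end{lem}

\begin{proof}
Let $K$ be generated by these subgroups. We must show that $\rk K\ge|T|$. Let $\Delta$ be the image in $K\backslash X$ of the loop spelling $r$. It is a finite connected graph with exactly one edge labeled $t$ for each $t\in T$. Deleting these edges leaves components $\Delta_1,\dots,\Delta_c$. Choose a vertex $v_i\in\Delta_i$, with $v_1$ the image of $1$.

We claim that no component is a tree. For $t\in T$, extend the edge labeled $t$ inside the components to a path between chosen vertices. This path spells a word $t'=\alpha_t\,t\,\beta_t$ with $\alpha_t,\beta_t\in F(S\setminus T)$. The words $t'$ together with $S\setminus T$ form a basis of $F(S)$. If $c=1$ and $\Delta_1$ is a tree, then $r$ is a word in the $t'$, contrary to~\eqref{filling}.

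If $c\ge2$ and $\Delta_i$ is a tree, choose $t_0\in T$ whose edge joins $\Delta_i$ to another component $\Delta_j$. Treat the union of $\Delta_i$, $\Delta_j$, and this edge as one component with chosen vertex $v_j$, and define $t'$ as before for $t\ne t_0$, now allowing $t_0$ in $\alpha_t$ and $\beta_t$. These words together with $t_0$ and $S\setminus T$ form a basis. Every loop at $v_j$ in the merged component is homotopic into $\Delta_j$. Hence a conjugate of $r$, written in the new basis, omits $t_0$. This again contradicts~\eqref{filling} and proves the claim.

So $\Delta_i$ contains a loop at $v_i$ spelling a nontrivial element $g_i$ of $F(S\setminus T)$, and $g_i\ne1$ in $G$. Let $W\subset\Dc^S$ be spanned by the gradients of the words spelled by loops in $\Delta$ at $v_1$. These words represent elements of $K$, so~\eqref{M presented} gives $\rk K\ge\dim W-1$.

Let $p_i$ be spelled by a path in $\Delta$ from $v_1$ to $v_i$, and put $w_i=p_ig_ip_i^{-1}$. Then
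\[ \nabla w_i=(1-w_i)\nabla p_i+p_i\nabla g_i . \]
As $1-w_i$ is invertible in $\Dc$, we get $\nabla p_i\in W+\Dc^{S\setminus T}$. If the edge labeled $t$ goes from $\Delta_i$ to $\Delta_j$, the gradient of $p_i\alpha_t\,t\,\beta_tp_j^{-1}$ lies in $W$, and expanding it shows that $\nabla t\in W+\Dc^{S\setminus T}$. Thus $W$ projects onto $\Dc^T$. The kernel of this projection contains $\nabla g_1\ne0$. Hence $\dim W\ge|T|+1$.
\end{proof}

For a finite subgraph $Y\subset X$, let $|Y|$ be its number of edges, $|Y_s|$ the number of those labeled $s$, and $b_1(Y)$ its first Betti number.

\begin{thm}\label{thm sparse}
If the presentation $\langle S\mid r\rangle$ is not polygonal, then every finite subgraph $Y\subset X$ satisfies $|Y|\ge(2n-1)\,b_1(Y)$.
\end{thm}

\begin{proof}
The complex $1$-chains of $X$ form the module $(\C G)^S$, and the cycles are the multiples $z\nabla r$, each with a unique $z\in\C G$. Let $V$ be the space of those $z$ for which $z\nabla r$ is supported in $Y$. Put
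\[ b=\dim V=b_1(Y),\qquad A=\supp V,\qquad a=|A|\ge b . \]
Then $|Y_s|\ge|\supp V\ell_s|$. Let $T=\{t\in S:\rk K_t=1\}$. By Theorem~\ref{thm doubling},
\begin{equation}\label{thick}
|Y_s|\ge2b\qquad\text{for }s\notin T .
\end{equation}

Now let $t\in T$. Right multiplication by a group element only translates supports, so we may replace $\ell_t$ by a translate $\ell\in\C K_t$ whose support contains $1$ and generates $K_t$. Fix a nonzero homomorphism $\varphi:K_t\to\Z$. The \emph{width} of a nonzero element of $\C[gK_t]$ is the difference between the largest and smallest values of $\varphi(k)$ over the points $gk$ of its support. The width of $\ell$ is positive. Widths add under multiplication, so no nonzero multiple of $\ell$ has smaller width than $\ell$.

Let $N_t$ be the number of left cosets $\Lambda$ of $K_t$ that meet $A$, and let $V_\Lambda$ be the coordinate projection of $V$ to $\C\Lambda$. Then $b\le\sum_\Lambda\dim V_\Lambda$, and $\supp V\ell$ is the disjoint union of the sets $\supp V_\Lambda\ell$. Write
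\[ |\supp V_\Lambda\ell|=\dim V_\Lambda+x_\Lambda . \]
No group element is a multiple of $\ell$, so $x_\Lambda\ge1$ and
\begin{equation}\label{thin}
|Y_t|\ge b+\sum_\Lambda x_\Lambda\ge b+N_t .
\end{equation}

\emph{Case 1: $T\ne S$.} If $T$ is empty, \eqref{thick} suffices. Otherwise Lemma~\ref{lem independent} and~\eqref{forest} give $\sum_{t\in T}N_t\ge(|T|-1)b$. Adding~\eqref{thick} and~\eqref{thin}, we get
\[ |Y|\ge2(n-|T|)b+|T|b+(|T|-1)b=(2n-1)b . \]

\emph{Case 2: $T=S$, and some generator $t$ occurs in $r$ at least three times.} Use the notation above for this $t$. We claim that $x_\Lambda=1$ implies $\dim V_\Lambda<|A\cap\Lambda|$. If not, $V_\Lambda$ contains a group element $g$. The space $V_\Lambda\ell$ is a hyperplane in the span of its support, which contains $g\supp\ell$. So for any distinct $u,v\in\supp\ell$, some nonzero multiple of $\ell$ is supported in $\{gu,gv\}$. But $\supp\ell$ has at least three points, so we can choose $u,v$ with $|\varphi(u)-\varphi(v)|$ smaller than the width of $\ell$. This contradiction proves the claim.

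It follows that at most $a-b$ cosets have $x_\Lambda=1$, and so
\[ |Y_t|\ge b+2N_t-(a-b). \]
Choose $t_1\ne t$. Both $\{t,t_1\}$ and $S\setminus\{t_1\}$ are proper subsets of $S$. Lemma~\ref{lem independent} and~\eqref{forest} give $N_t+N_{t_1}\ge a$ and $\sum_{s\ne t_1}N_s\ge(n-2)a$. Therefore
\[ |Y|\ge nb+N_t+\sum_{s\in S}N_s-(a-b)\ge(n+1)b+(n-2)a\ge(2n-1)b . \]

\emph{Case 3: every generator occurs in $r$ exactly twice.} Gluing the sides of a $2n$-gon according to $r$ gives a closed surface $\Sigma$ with some number $v$ of vertices. The presentation complex is obtained by identifying these vertices, so $G\cong\pi_1(\Sigma)*F_{v-1}$. As $G$ is one-ended, $v=1$. The presentation is then polygonal, contrary to assumption.
\end{proof}

\section{Growth of balls}\label{sec growth}

In this section $S$ is any generating set, and $m=|S|$.

\begin{prop}\label{prop iso}
If $c>1$ and $|Y|\ge c\,b_1(Y)$ for all finite subgraphs $Y\subset X$, then $\iota(G,S)\ge2m-2c/(c-1)$.
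\end{prop}

\begin{proof}
If $Y$ is the subgraph spanned by $A$, then $b_1(Y)\ge|Y|-|A|$, so $|Y|\le c|A|/(c-1)$. The number of edges leaving $A$ is $2m|A|-2|Y|$.
\end{proof}

For growth we apply the hypothesis to a small subgraph that carries all the cycles of a ball.

\begin{prop}\label{prop growth}
Let $p_s\in[0,p]$, $s\in S$, be numbers with sum $\sigma$ such that
\begin{equation}\label{weighted}
b_1(Y)\le\sum_{s\in S}p_s|Y_s|
\end{equation}
for all finite subgraphs $Y\subset X$. If $k\ge1$ is an integer with $2kp\le1$, then for every $x>\omega(G,S)$,
\[ (2m-1-x)\Big((1-2kp)x^k+2p\,(x^{k-1}+\dots+x+1)\Big)<2\sigma . \]
\end{prop}

\begin{proof}
We first reduce to the bipartite case. If $X$ is not bipartite, its bipartite double cover is the Cayley graph of $G\times\Z/2$ with generators $(s,1)$, and it has the same growth rate. Let $Y$ be a finite subgraph of the cover. Let $Y'\subset X$ be its image, and let $Y''\subset X$ consist of the edges with both lifts in $Y$. A mod~$2$ cycle of $Y$ that projects to zero is the full preimage of a cycle of $Y''$. Thus $b_1(Y)\le b_1(Y')+b_1(Y'')$, while $|Y_s|=|Y'_s|+|Y''_s|$. So~\eqref{weighted} holds in the cover, and we may assume that $X$ is bipartite.

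Let $e_j$ be the number of edges labeled $s$ in the subgraph spanned by $B_j$, and let $b_j$ be the first Betti number of this subgraph. For $j\le0$ put $B_j=\{1\}$ and $e_j=b_j=0$. No edge joins two points of a sphere, so for $j\ge0$
\begin{equation}\label{counts}
e_j+e_{j+1}=2|B_j|,\qquad b_j=me_j-|B_j|+1 ;
\end{equation}
the first equation shows that $e_j$ does not depend on $s$.

For each vertex other than $1$, choose an edge joining it to the previous sphere. These edges form a spanning tree. Exactly $b_i-b_{i-1}$ of the other edges join the spheres of radii $i-1$ and $i$. Fix $j$. Let $Y$ consist of the subgraph spanned by $B_{j-k}$, the non-tree edges with $j-k<i\le j$, and the tree paths from their endpoints down to $B_{j-k}$. Then $b_1(Y)=b_j$. Each of these non-tree edges contributes, with its two paths, at most $2(i-j+k)$ edges. By~\eqref{weighted},
\begin{align*}
b_j&\le\sigma e_{j-k}+2p\sum_{i=j-k+1}^j(i-j+k)(b_i-b_{i-1})\\
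&=\sigma e_{j-k}+2p\,(kb_j-b_{j-1}-\dots-b_{j-k}).
\end{align*}

The series $e=\sum_{j\ge0}e_jx^{-j}$ and $b=\sum_{j\ge0}b_jx^{-j}$ converge, since $x>\omega$. Summing the last inequality gives
\[ b\Big((1-2kp)x^k+2p\,(x^{k-1}+\dots+1)\Big)\le\sigma e, \]
while~\eqref{counts} gives $b=\frac12(2m-1-x)e+\sum_{j\ge0}x^{-j}>\frac12(2m-1-x)e$. The result follows.
\end{proof}

\begin{lem}\label{lem roots}
For $d\ge2$ we have $2d<\lambda_d<\mu_d<2d+1$.
\end{lem}

\begin{proof}
Put $q=2d+1$. The polynomial defining $\lambda=\lambda_d$, multiplied by $x-1$, is $x^{d+1}(x-q)+qx-1$. This is negative at $q-1$ and positive for $x\ge q$. Hence $q-1<\lambda<q$ and $(q-\lambda)\lambda^d=q-1/\lambda$. At $x=\lambda$ the left side of~\eqref{mu} is therefore at least
\[ \Big(q-\frac1\lambda\Big)\Big(1+\frac2\lambda\Big)>q+2-\frac1\lambda-\frac2{\lambda^2}>q+1 . \]
For $x\ge q$ it is nonpositive. So $\lambda<\mu_d<q$.
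\end{proof}

\section{Proof of Theorem~\ref{thm all}}\label{sec all}

Here $d=\dim\Mc\ge2$, and $S$ spans $\Mc$. By Proposition~\ref{prop free}, independent elements are a basis of a free subgroup. Consequently $\omega\ge2d-1$, and
\begin{equation}\label{cobasis}
b_1(Y)\le\sum_{s\in T}|Y_s|\qquad\text{whenever $S\setminus T$ is independent.}
\end{equation}

Let $S^*\subset S$ contain one element from each class of parallel elements. Since $G$ is one-ended, Proposition~\ref{prop free} shows that $S$ cannot be divided into two nonempty parts generating independent subgroups. The same is then true of $S^*$. So for any basis $B\subset S^*$ of $\Mc$, each element of $B$ occurs in the expansion of some element of $S^*\setminus B$. In particular $|S^*|\ge d+1$, and if $|S^*|=d+1$, then any $d$ elements of $S^*$ are independent.

\subsection*{Sets with $d+1$ elements}
In this case $S=S^*$, and~\eqref{cobasis} gives $b_1(Y)\le|Y_s|$ for every $s$. Proposition~\ref{prop iso} with $c=d+1$ gives $\iota\ge2d-2/d$. Apply Proposition~\ref{prop growth} with $p_s=p=1/(d+1)$ and $k=\lfloor d/2\rfloor$. As $1-2kp\ge1/(d+1)$, we get $(2d+1-x)x^k<2d+2$ for $\omega<x<2d+1$. Together with $\omega\ge2d-1$, this gives the stated bound for $\omega$.

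It remains to prove the last sentence of the theorem. It implies the general bounds for $|S|\ge d+2$, since for $d=2$ the general bound for $\omega$ is just $2d-1$.

\subsection*{Larger sets: isoperimetry}
Let $|S|\ge d+2$. One of the following holds:
\begin{enumerate}[\quad(I)]
\item $|S^*|\ge d+2$;
\item $S^*=\{a,c_1,\dots,c_d\}$, and $S$ contains an element $a'\ne a$ parallel to $a$.
\end{enumerate}
In both cases $S$ contains a basis and, disjoint from it, an independent pair. In case~(II), take $\{a,c_2,\dots,c_d\}$ and $\{a',c_1\}$. The edges inside a finite set $A$ with these $d+2$ labels form two forests, so there are at most $2|A|$ of them. Hence at least $2(d+2)|A|-4|A|=2d|A|$ edges leave $A$, and $\iota\ge2d$.

\subsection*{Larger sets: growth}
Assume $d\ge3$. In each case we replace $S$ by a subset with $d+2$ elements, and $G$ by the subgroup that it generates.

\emph{Case (I).} Choose a basis $B\subset S^*$. The expansion of each element of $S^*\setminus B$ involves at least two elements of $B$, and these expansions together involve all of $B$. So two of them, those of $s$ and $s'$ say, together involve at least three elements of $B$. Replace $S$ by $B\cup\{s,s'\}$.

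The linear relations among these $d+2$ vectors form a plane. Write a basis of this plane as the rows of a matrix with columns $v_t\in\Dc^2$, $t\in S$, and view the columns as elements of a right vector space. The set $S\setminus\{t,t'\}$ is independent exactly when $v_t$ and $v_{t'}$ do not lie on a common line. At least five columns are nonzero. Each line misses at least three columns, because every nonzero relation has at least three terms.

If some line contains three nonzero columns, pair them with three columns off that line. Otherwise, arrange five nonzero columns cyclically so that no two neighbors lie on a common line, and take the five pairs of neighbors. Averaging~\eqref{cobasis} over the three or five pairs gives~\eqref{weighted} with $\sigma=2$ and $p=2/5$. Proposition~\ref{prop growth} with $k=1$ yields
\[ (2d+3-x)(x+4)<20\qquad\text{for all }x>\omega . \]
This fails at $x=2d+1$, so $\omega\ge2d+1$.

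\emph{Case (II).} Replace $S$ by $\{a,a',c_1,\dots,c_d\}$, and put $K=\langle a,a'\rangle$. The $c_i$ are independent, and so are $K$ and any $d-1$ of the groups $\langle c_i\rangle$. Thus the edges with any $d-1$ of the labels $c_i$ form a forest after the left cosets of $K$ are collapsed to points.

Let $N_j$ be the number of left cosets of $K$ that meet $B_j$, and call these cosets \emph{old}. Kemperman's inequality~\cite{Ke} says that $|AA'|\ge|A|+|A'|-1$ for finite nonempty subsets of a torsion-free group. Applying it in each old coset with $A'=\{1,a^{\pm1},a'^{\pm1}\}$, we see that $B_{j+1}$ has at least $|B_j|+4N_j$ points in old cosets.

Next consider the edges with labels $c_1,\dots,c_d$ that have an endpoint in $B_j$. Suppose that $e$ of them have both endpoints in $B_j$ and that $y$ of them have both endpoints in old cosets. There are $2d|B_j|-e$ such edges in all, and they form a forest. So they reach at least $(2d-1)|B_j|-e$ points outside $B_j$. At most $y-e$ of these points lie in old cosets. Averaging the forest property over the omitted label gives $y\le\frac d{d-1}N_j\le\frac32N_j$. Altogether,
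\[ |B_{j+1}|\ge\big(|B_j|+4N_j\big)+\big((2d-1)|B_j|-y\big)\ge2d|B_j|+\tfrac52N_j . \]
Similarly, at most $N_j$ edges with labels $c_1,\dots,c_{d-1}$ lie inside $B_j$. So at least $2(d-1)|B_j|-N_j$ such edges have an endpoint in $B_j$, and they form a forest on the cosets that meet $B_{j+1}$. Hence
\[ N_{j+1}+N_j\ge2(d-1)|B_j| . \]
Multiply the last two displayed inequalities by $x^{-j}$, where $x>\omega$, and sum over $j\ge0$. Eliminating $\sum N_jx^{-j}$ gives $(x-2d)(x+1)\ge5(d-1)$. For $d\ge3$ this fails at $x=2d+1$, so again $\omega\ge2d+1$. \qed

\section{Proof of Theorem~\ref{thm main}}\label{sec end}

Polygonal presentations give equality by~\eqref{polygon values}. We have $\mu_d>\lambda_d$ by Lemma~\ref{lem roots}, and $(2d-1/d)^2>4(d^2-1)$. So it suffices to prove the improved bounds for a presentation that is not polygonal. The set $R$ is nonempty, because $G$ is one-ended.

\subsection*{One relator}
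Here $|S|=d+1$, and Theorem~\ref{thm sparse} gives $|Y|\ge(2d+1)b_1(Y)$. By Proposition~\ref{prop iso},
\[ \iota\ge2d+2-\frac{2d+1}d=2d-\frac1d . \]
Proposition~\ref{prop growth}, with $p_s=p=1/(2d+1)$ and $k=d$, gives
\[ (2d+1-x)(x^d+2x^{d-1}+\dots+2)<2d+2\qquad\text{for all }x>\omega . \]
This fails at $x=\mu_d$, so $\omega\ge\mu_d$.

\subsection*{Several relators}
By~\eqref{M presented}, $\dim\Mc\ge d$. If $\dim\Mc>d$, then $S$ contains a basis of a free subgroup of rank $d+1$, so $\omega\ge2d+1$ and $\iota\ge2d$. If $\dim\Mc=d$, then $|S|=d+|R|\ge d+2$, and Theorem~\ref{thm all} gives $\iota\ge2d$ and, for $d\ge3$, $\omega\ge2d+1$. Since $2d+1>\mu_d$, the proof is complete. \qed

\begin{proof}[Proof of Corollary~\ref{cor surface}]
The group $\Gamma$ is one-ended and locally indicable, and $\beta_1(\Gamma)+1=1-\chi=:d$. If $|S|\ge d+2$, then $\iota\ge2d$ by Theorem~\ref{thm all}. Otherwise $|S|=d+1$. Any two generating tuples of $\Gamma$ of the same length are Nielsen equivalent, by a theorem of Louder~\cite{Lou} that extends work of Zieschang. So $S$ comes from a one-relator presentation, and Theorem~\ref{thm main}(b) applies. By~\eqref{polygon values} the infimum is $2\sqrt{d^2-1}=2\sqrt{\chi(\chi-2)}$.
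\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm doubling}}\label{sec appendix}

The idea is to find a character $\chi$ such that $\ell$ and its twist by $\chi$ have no common left multiple. Twisting preserves supports, so $V\ell$ and its twist are then two complementary subspaces of their sum, with the same support. We detect the absence of common multiples in the ring $\Rc=\C\langle\langle\xi,\eta\rangle\rangle$ of power series in two non-commuting variables. Its maximal ideal is denoted by $\mm$.

We begin with four lemmas. The first is a consequence of Theorem~\ref{thm JL}.

\begin{lem}\label{lem nilpotent}
Let $H\le G$, and let $Q=H/N$ be finitely generated, torsion-free, and nilpotent. If vectors $z_i\in(\C H)^m$ have linearly independent images in $(\C Q)^m$, then they are linearly independent over $\Dc$.
\end{lem}

\begin{proof}
The ring generated by $\Dc(N)$ and $H$ is a crossed product $\Dc(N)*Q$. It is a Noetherian domain, so its left fractions form a division ring, which must be $\Dc(H)$. A dependence over $\Dc$ gives one over $\Dc(H)$. After clearing denominators we get a dependence over $\Dc(N)$ among vectors $hz_i$, with $h$ in a transversal for $N$. These vectors lie in the free $\C N$-module $(\C H)^m$, and they become independent over $\C$ when $N$ is replaced by $1$. This contradicts Theorem~\ref{thm JL}(b).
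\end{proof}

The second lemma is a variant of Stallings' theorem on central series~\cite{St}. Let $\mathcal E\subset1+\mm$ be the group of exponentials of Lie series in $\xi,\eta$. Its elements are group-like for the coproduct in which $\xi,\eta$ are primitive, and are therefore linearly independent over $\C$.

\begin{lem}\label{lem magnus}
Let $H\le G$ be finitely generated, with $\dim H_1(H;\Q)=2$ and $\rk H\ge2$. Then there is a homomorphism $\pi:H\to\mathcal E$ that induces an isomorphism $H_1(H;\C)\to\mm/\mm^2$.
\end{lem}

\begin{proof}
Write $H=F/L$, where $F$ is free on $x_1,\dots,x_m$ and $x_1,x_2$ give a basis of $H_1(H;\Q)$. Choose $w_3,\dots,w_m\in L$ whose matrix of exponent sums in $x_3,\dots,x_m$ is nonsingular. Put $\pi(x_1)=e^\xi$ and $\pi(x_2)=e^\eta$. The equations $\pi(w_i)=1$ can be solved for $\pi(x_3),\dots,\pi(x_m)\in\mathcal E$, one degree at a time. This defines $\pi$ on $F$, and we must show that $\pi(L)=1$.

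If not, choose $w\in L$ for which $\pi(w)-1$ has the least order $c$. The exponent sums of $w$ are a rational combination of those of the $w_i$, so $c\ge2$. The image $Q$ of $F$ in the units of $\Rc/\mm^c$ is a torsion-free nilpotent quotient of $H$. We claim that the gradients $\nabla w_3,\dots,\nabla w_m,\nabla w$, taken with respect to $x_1,\dots,x_m$, are independent over $\C Q$.

The completion $\widehat{\C Q}$ at the augmentation ideal is a local domain containing $\C Q$~\cite{Je,Qu}, and it maps to $\Rc/\mm^c$. Over this ring the last $m-2$ coordinates of $\nabla w_3,\dots,\nabla w_m$ form an invertible matrix. Subtract from $\nabla w$ the combination of the $\nabla w_i$ that cancels these coordinates. A dependence would force the remainder to vanish, so $\nabla w$ would be a combination of the $\nabla w_i$ over $\widehat{\C Q}$.

Define an $m\times2$ matrix $J$ over $\Rc$ by $\pi(x_j)-1=J_{j1}\xi+J_{j2}\eta$. For any $u\in F$, with Fox derivatives taken in $\C F$, the row $\pi(\nabla u)J$ consists of the left coefficients of $\xi$ and $\eta$ in $\pi(u)-1$. This row is zero for $u=w_i$. For $u=w$ it has order $c-1$, and so is nonzero modulo $\mm^c$. Hence $\nabla w$ is not such a combination, which proves the claim.

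By Lemma~\ref{lem nilpotent}, the $m-1$ gradients are independent over $\Dc$. Each of them is a linear relation among $[x_1],\dots,[x_m]$. Thus $\rk H\le1$, a contradiction.
\end{proof}

The third lemma belongs to Cohn's theory of rigid domains~\cite{Co}.

\begin{lem}\label{lem rigid}
If $uf=u'f'\ne0$ in $\Rc$, then $f\in\Rc f'$ or $f'\in\Rc f$.
\end{lem}

\begin{proof}
Assume that the order of $u$ is at most that of $u'$, and let $w$ be a monomial of lowest degree in $u$. Let $\partial$ be the linear map that deletes the prefix $w$ from monomials having that prefix and kills the others. Then $\partial(u)f=\partial(uf)=\partial(u'f')=\partial(u')f'$, and $\partial(u)$ is a unit.
\end{proof}

The last lemma is a weak form of Bernstein's theorem on zeros of Laurent polynomials.

\begin{lem}\label{lem torus}
Let $Z\subset(\C^*)^2$ be the zero set of a Laurent polynomial with two-dimensional Newton polygon. Then $Z\cap\chi^{-1}Z$ is finite and nonempty for some $\chi\in(\C^*)^2$.
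\end{lem}

\begin{proof}
Let $Z_1,Z_2,\dots$ be the irreducible components of the curve $Z$. Suppose that no set $Z_1Z_j^{-1}$ is Zariski dense. Then the closure of $Z_1Z_j^{-1}$ is an irreducible curve, equal to $Z_1z^{-1}$ for every $z\in Z_j$. So every $Z_j$ lies in a coset of the stabilizer of $Z_1$, which has dimension at most one. All the components are then cosets of one subtorus, and the Newton polygon is a segment, a contradiction.

Hence $Z\cap\chi^{-1}Z\ne\varnothing$ for all $\chi$ in a nonempty Zariski open set. The intersection is infinite only if $\chi$ carries some component onto a component, and this confines $\chi$ to finitely many cosets of proper closed subgroups.
\end{proof}

We now prove Theorem~\ref{thm doubling} by induction on $|\supp\ell|$. After a right translation, $1\in\supp\ell$, and so $H:=K(\ell)$ is generated by $\supp\ell$. Projecting $V$ to the left cosets of $H$, as in the proof of Theorem~\ref{thm sparse}, we may assume that $V\subset\C H$.

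\smallskip\noindent\textbf{Step 1: faces.}
For a nonzero homomorphism $\varphi:H\to\R$ and $0\ne z\in\C H$, let $\init z$ be the sum of the terms of $z$ on which $\varphi$ is largest. The span $\init V$ of these initial forms, over $z\in V$, is the associated graded space of $V$ and has the same dimension. Since $\init(z\ell)=\init z\cdot\init\ell$,
\[ \supp(\init V\cdot\init\ell)\subset\supp V\ell . \]
The support of $\init\ell$ is smaller than that of $\ell$. If $\rk K(\init\ell)\ge2$ for some $\varphi$, we are done by induction. So assume that $\rk K(\init\ell)\le1$ for all $\varphi\ne0$.

Let $P$ be the convex hull of the image of $\supp\ell$ in $H_1(H;\R)=\R^m$. It has dimension $m$. We have $m\ge2$, since otherwise Proposition~\ref{prop dense}, applied to a cyclic subgroup, would give $\rk H\le1$. Take two facets of $P$ that meet in a face of dimension $m-2$, and let $K',K''$ be the groups $K(\init\ell)$ belonging to them. Together they span $H_1(H;\Q)$, so $\Mc_{K'}+\Mc_{K''}=\Mc_H$ by Proposition~\ref{prop dense}. As $\rk H\ge2$, the spaces $\Mc_{K'}$ and $\Mc_{K''}$ are distinct lines, and hence $K'\cap K''=1$. Only one point of $\supp\ell$ can therefore lie over the common face.

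It follows that $m=2$ and that exactly one point of $\supp\ell$ lies over each vertex of $P$. Let $f$ be the image of $\ell$ in the group ring of $H_1(H;\Z)/\text{torsion}\cong\Z^2$. No cancellation occurs at the vertices, so $f$ has Newton polygon $P$.

\smallskip\noindent\textbf{Step 2: twisting.}
Regard points $\chi\in(\C^*)^2$ as characters of $H$. The twist
\[ \Big(\sum z_hh\Big)^\chi=\sum\chi(h)z_hh \]
is an automorphism of $\C H$ that preserves supports. By Lemma~\ref{lem torus}, there is $\chi$ such that $f$ and $f^\chi$ have an isolated common zero $\psi$. We claim that
\begin{equation}\label{no multiple}
\C H\,\ell\cap\C H\,\ell^\chi=0 .
\end{equation}
Twisting both elements by $\psi$, we may assume that $\psi$ is the trivial character.

Take $\pi$ from Lemma~\ref{lem magnus}, and put $\bar H=\pi(H)$, so that $\C\bar H\subset\Rc$. Making $\xi$ and $\eta$ commute turns $\pi(\ell)$ and $\pi(\ell^\chi)$ into the Taylor series of $f$ and $f^\chi$ at the trivial character, in logarithmic coordinates. These series generate a proper ideal of finite codimension in $\C[[\xi,\eta]]$. Such an ideal is not principal, so neither series divides the other. By Lemma~\ref{lem rigid}, the map
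\[ (\C\bar H)^2\to\C\bar H,\qquad(u,u')\mapsto u\,\pi(\ell)-u'\pi(\ell^\chi), \]
is injective. It is obtained from the map of free left $\C[\ker\pi]$-modules
\[ (\C H)^2\to\C H,\qquad(u,u')\mapsto u\ell-u'\ell^\chi, \]
by replacing every element of $\ker\pi$ with $1$. The group $\ker\pi$ is locally indicable, so the latter map is injective by Theorem~\ref{thm JL}(b). This proves~\eqref{no multiple}.

\smallskip\noindent\textbf{Step 3: conclusion.}
The spaces $V\ell$ and $(V\ell)^\chi=V^\chi\ell^\chi$ have the same support, and each has dimension $\dim V$. By~\eqref{no multiple} they intersect trivially. Therefore $|\supp V\ell|\ge2\dim V$. \qed

\end{document}
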